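\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the interior $HW^{1,p}$ estimates for divergence
degenerate elliptic systems in Carnot groups\thanks{\textbf{AMS
Classification}: Primary 35H20. Secondary: 35J47, 35B65. \textbf{Keywords}:
Carnot groups, subelliptic systems, $VMO$ coefficients, $L^{p}$ estimates.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
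Let $X_{1},\ldots,X_{q}$ be the generators of a homogeneous Carnot group. Zhu,
Bramanti and Niu proved interior $HW^{1,p}$ estimates, $2\leq p<\infty$, for
weak solutions of the system
\[
X_{i}\bigl(a_{\alpha\beta}^{ij}(x)X_{j}u^{\beta}\bigr)=X_{i}f_{\alpha}^{i},
\qquad\alpha=1,\ldots,N,
\]
when the coefficients are bounded, locally $VMO$, and satisfy the strong
Legendre condition. We give an elementary proof of their theorem. It needs no
regularity theory for systems with constant coefficients, no auxiliary boundary
value problem, and no compactness or reverse H\"{o}lder inequality. The solution
is compared with an explicit combination of averages of its own left translates,
and the error is controlled by Caccioppoli's inequality.
\end{abstract}

\section{Introduction}

Let $X_{1},\ldots,X_{q}$ be the canonical horizontal vector fields of a
homogeneous Carnot group $\G=(\R^{n},\circ)$, and let $\Omega\subset\R^{n}$ be a
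domain. This note concerns the system
\begin{equation}
X_{i}\bigl(a_{\alpha\beta}^{ij}(x)X_{j}u^{\beta}\bigr)=X_{i}f_{\alpha}^{i}
\quad\text{in }\Omega, \label{system}
\end{equation}
where $i,j=1,\ldots,q$, $\alpha,\beta=1,\ldots,N$, and repeated indices are
summed. The problem is to show that, for $VMO$ coefficients, the horizontal
gradient $Xu$ locally inherits the $L^{p}$ integrability of
$\F=(f_{\alpha}^{i})$. For elliptic equations, results of this kind go back to
Chiarenza--Frasca--Longo \cite{CFL} and Di Fazio \cite{DF}. In the subelliptic
setting, see \cite{BB00}, \cite{BT} for nonvariational equations and \cite{MZZ},
\cite{YZ} for quasilinear problems. For (\ref{system}) the estimate was
established by Zhu, Bramanti and Niu \cite{ZBN}; it is Theorem \ref{main} below.

The proof in \cite{ZBN} follows the method of Caffarelli--Peral \cite{CP} and
Byun--Wang \cite{BW}. On each small ball, $u$ is shown by compactness to be
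close to a solution $v$ of a system with constant coefficients. The essential
input is then that $Xv$ is bounded. For systems on Carnot groups this is a
substantial theorem of Shores \cite{Sh}, proved by fractional difference
quotients and a long induction on commutators. There are other ways to organize
the perturbation argument. One can replace compactness by a reverse H\"{o}lder
inequality and use Shen's real variable theorem \cite{Shen}, or one can estimate
a sharp maximal function, as Krylov \cite{K} does and as is done in \cite{BT}
for scalar equations on Carnot groups. All these arguments, like those based on
singular integrals, rest on the regularity theory of the constant coefficient
operator.

We show that this theory is not needed. The function $v$ does not have to solve
any equation, and the bound on $Xv$ may get worse as the approximation gets
better, provided it does so slowly enough. Let $S$ be the average over a small
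set of left translations, which move the points of the ball $B_{2}$ by less than
$\eps$, and put
\[
v=u-(I-S)^{m}u.
\]
Every term of $v$ contains a factor $S$, so $|Xv|$ is at most of order
$\eps^{-sQ}$, where $s$ is the step and $Q$ the homogeneous dimension of $\G$.
This exponent does not depend on $m$. On the other hand, $I-S$ takes solutions
to solutions, up to an error governed by the oscillation of the coefficients,
and by Caccioppoli's inequality each application of it gains a factor $\eps$.
So $Xu-Xv$ is of order $\eps^{m}$ in $L^{2}$, apart from the contribution of
$\F$. A covering argument turns these two bounds into the $L^{p}$ estimate as
soon as $2m>sQp$. Besides the basic properties of Carnot groups, we quote only
Vitali's covering lemma, the Hardy--Littlewood maximal theorem and Lebesgue's
differentiation theorem.

Several ingredients are borrowed. Bramanti and Brandolini \cite{BB15} proved the
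hypoellipticity of sublaplacians by exploiting the fact that right invariant
derivatives and left translations commute with the $X_{i}$; this is the idea
closest to our \S\,\ref{sec approx}. Commuting a mollifier with the coefficients
goes back to Friedrichs \cite{Fr}. Operators $I-(I-S)^{m}$, with $S$ the heat
semigroup of the operator under study, are a standard tool for Riesz transforms
\cite{ACDH}, \cite{A}. The argument of
\S\S\,\ref{sec maximal}--\ref{sec Lp} is a version of the good-$\lambda$ method
of \cite{CP}, \cite{ACDH}, \cite{Shen}, \cite{ZBN}. In it we stop on a weighted
sum of $|Xu|^{2}$ and $|\F|^{2}$, as Acerbi and Mingione \cite{AM} do, and we
localize by restricting the centers of the balls, as in \cite{BT}. What appears
to be new is Theorem \ref{approx}, together with the observation that it can
replace the comparison with a constant coefficient system.

Section 2 fixes the notation and states the results. Section 3 constructs $v$.
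Section 4 deduces an inequality for the level sets of the maximal function of
$|Xu|^{2}$, and Section 5 integrates it.

\section{Preliminaries and statement of the results}

\subsection{Background on Carnot groups}

The facts recalled here without proof can be found in \cite{Fo} and
\cite[Chaps.~1 and 5]{BLU}. We write $xy$ for $x\circ y$.

A homogeneous Carnot group $\G$ is a Lie group structure on $\R^{n}$, with
identity $0$, for which the dilations
$D(\lambda)x=(\lambda^{\alpha_{1}}x_{1},\ldots,\lambda^{\alpha_{n}}x_{n})$ are
automorphisms. One requires that the left invariant vector fields
$X_{1},\ldots,X_{q}$ ($q<n$) which agree with
$\partial_{x_{1}},\ldots,\partial_{x_{q}}$ at $0$ be $1$-homogeneous and
generate the Lie algebra. The step is $s=\max\alpha_{j}$ and the homogeneous
dimension is $Q=\sum\alpha_{j}$. Lebesgue measure is invariant under both left
and right translations, and $X_{i}^{\ast}=-X_{i}$.

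\begin{definition}
The Carnot--Carath\'{e}odory distance $d(x,y)$ is the infimum of the numbers
$\rho$ for which $x$ and $y$ are joined by an absolutely continuous curve
$\phi:[0,1]\rightarrow\R^{n}$ with $\phi^{\prime}=\sum_{i=1}^{q}c_{i}X_{i}(\phi)$
and $|c_{i}|\leq\rho$ a.e.
\end{definition}

This distance is left invariant and $1$-homogeneous. It has the same open sets
and the same bounded sets as the Euclidean distance, and on each bounded set
\begin{equation}
c^{-1}|x|\leq d(x,0)\leq c|x|^{1/s}. \label{euclid}
\end{equation}
We write $B_{r}(x)$ for the open $d$-balls and $B_{r}=B_{r}(0)$. Thus
$B_{r}(x)=xB_{r}$ and $|B_{r}(x)|=|B_{1}|r^{Q}$. If $B=B_{r}(x)$, then
$kB=B_{kr}(x)$, and $f_{B}=|B|^{-1}\int_{B}f$.

The map $(x,h)\mapsto x^{-1}hx$ is smooth and vanishes for $h=0$. Hence, for
$x\in B_{2}$ and $h\in B_{1}$, (\ref{euclid}) gives
\[
d(hx,x)=d(x^{-1}hx,0)\leq c|x^{-1}hx|^{1/s}\leq c|h|^{1/s}\leq c\,d(h,0)^{1/s}.
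\]
So there is $\gamma=\gamma(\G)\in(0,1]$ such that
\begin{equation}
d(hx,x)<\eps\quad\text{whenever }0<\eps\leq1,\ h\in B_{\gamma\eps^{s}},\
x\in B_{2}. \label{conj}
\end{equation}

\begin{definition}
For an open set $U$, the space $HW^{1,p}(U)$ consists of the functions
$w\in L^{p}(U;\R^{N})$ whose distributional horizontal gradient
$Xw=(X_{i}w^{\alpha})$ is in $L^{p}(U;\mathbb{M}^{N\times q})$. Its norm is
$\|w\|_{L^{p}(U)}+\|Xw\|_{L^{p}(U)}$.
\end{definition}

Vectors, matrices and tensors carry their Euclidean norms. By mollification,
each $w\in HW^{1,2}(U)$ is a limit of smooth functions in $HW^{1,2}(U^{\prime})$
for every $U^{\prime}\Subset U$.

\begin{definition}
For a bounded open set $E$ and $R>0$, let $\B(E,R)$ be the family of balls with
center in $E$ and radius at most $R$, and let $E_{R}$ be their union. Put
\[
\eta_{E,f}(R)=\sup_{B\in\B(E,R)}\bigl(|f-f_{B}|^{2}\bigr)_{B}.
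\]
A function $f$ belongs to $VMO_{loc}(\Omega)$ if
$\eta_{\Omega^{\prime},f}(R)\rightarrow0$ as $R\rightarrow0$ for every
$\Omega^{\prime}\Subset\Omega$. We call $\eta_{\Omega^{\prime},f}$ its local
$VMO$ modulus on $\Omega^{\prime}$.
\end{definition}

The following elementary lemma will take the place of Poincar\'{e}'s inequality.

\begin{lemma}
\label{osc}Set $\omega_{\rho}w(x)=|B_{\rho}|^{-1}\int_{B_{\rho}(x)}
|w(y)-w(x)|\,dy$. If $w\in HW^{1,2}(B_{r+\rho}(x_{0}))$, then
\[
\|\omega_{\rho}w\|_{L^{2}(B_{r}(x_{0}))}\leq\sqrt{q}\,\rho\,
\|Xw\|_{L^{2}(B_{r+\rho}(x_{0}))}.
\]
\end{lemma}

\begin{proof}
Fix $z\in B_{\rho}$ and a curve $\phi$ from $0$ to $z$ with controls
$|c_{i}|\leq\rho^{\prime}<\rho$. By left invariance, $t\mapsto x\phi(t)$ has the
same controls. So, for smooth $w$,
\[
|w(xz)-w(x)|\leq\sqrt{q}\,\rho\int_{0}^{1}|Xw(x\phi(t))|\,dt.
\]
The map $x\mapsto x\phi(t)$ preserves measure and sends $B_{r}(x_{0})$ into
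$B_{r+\rho^{\prime}}(x_{0})$. Minkowski's inequality therefore gives
\[
\|w(\cdot\,z)-w\|_{L^{2}(B_{r}(x_{0}))}\leq\sqrt{q}\,\rho\,
\|Xw\|_{L^{2}(B_{r+\rho^{\prime}}(x_{0}))},
\]
and this extends to all $w$ by approximation. Now average over $z\in B_{\rho}$.
\end{proof}

\subsection{Assumptions and the energy inequality}

We regard $a(x)=\{a_{\alpha\beta}^{ij}(x)\}$ as a linear map of
$\mathbb{M}^{N\times q}$, with
$(a\xi)_{\alpha}^{i}=a_{\alpha\beta}^{ij}\xi_{j}^{\beta}$.

\medskip\noindent\textbf{Assumption (H).} The coefficients are real and
measurable, and there is $\mu>0$ such that, for a.e.\ $x\in\Omega$ and all
$\xi\in\mathbb{M}^{N\times q}$,
\begin{equation}
a(x)\xi\cdot\xi\geq\mu|\xi|^{2},\qquad|a(x)\xi|\leq\mu^{-1}|\xi|. \label{H}
\end{equation}

\begin{remark}
\rm In \cite{ZBN} the coefficients are bounded and satisfy
$\mu|\xi|^{2}\leq a\xi\cdot\xi\leq\mu^{-1}|\xi|^{2}$. For symmetric $a$ this is
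(\ref{H}), and in general it gives (\ref{H}) with a smaller $\mu$. So the two
assumptions describe the same systems. The constants in \cite{ZBN} also depend,
tacitly, on the bound for the skew part of $a$, and this cannot be avoided.
Indeed, $u=e^{x_{2}+\mathrm{i}tx_{1}}$ solves
\[
\textstyle\sum_{j}X_{j}^{2}u+\frac{\mathrm{i}}{2}(t^{-1}-t)
(X_{1}X_{2}+X_{2}X_{1})u=0,
\]
which is a real system with $N=2$ and $a\xi\cdot\xi=|\xi|^{2}$. Here $|u|$ does
not depend on $t>0$, while $|Xu|\geq t|u|$.
\end{remark}

\begin{definition}
A field $Z\in L_{loc}^{2}(U;\mathbb{M}^{N\times q})$ is divergence free in $U$
if $\int_{U}Z\cdot X\varphi=0$ for all $\varphi\in C_{0}^{\infty}(U;\R^{N})$. A
function $u\in HW^{1,2}(U)$ is a weak solution of (\ref{system}) in $U$, with
datum $\F$, if $aXu-\F$ is divergence free in $U$.
\end{definition}

\begin{lemma}[Caccioppoli's inequality]
\label{cacc}Let $U^{\prime}\Subset U\subset\Omega$ be open, and let
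$w\in HW^{1,2}(U)$ be a weak solution with datum $\mathbf{G}\in L^{2}(U)$. Then,
with $c=c(\G,\mu,U^{\prime},U)$,
\[
\|Xw\|_{L^{2}(U^{\prime})}\leq c\bigl(\|w\|_{L^{2}(U)}
+\|\mathbf{G}\|_{L^{2}(U)}\bigr).
\]
\end{lemma}

\begin{proof}
Take $\zeta\in C_{0}^{\infty}(U)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on
$U^{\prime}$. By approximation we may test with $\zeta^{2}w$, which gives
\[
\mu\int\zeta^{2}|Xw|^{2}\leq\int\zeta^{2}|\mathbf{G}||Xw|
+2\int\zeta|X\zeta||w|\bigl(|\mathbf{G}|+\mu^{-1}|Xw|\bigr).
\]
Young's inequality absorbs the terms containing $\zeta|Xw|$ into the left side.
\end{proof}

\subsection{Statement of the result}

The following is the main theorem of \cite{ZBN} (Theorem 2.12 in the arXiv
version).

\begin{theorem}
\label{main}Assume (H) and $a_{\alpha\beta}^{ij}\in VMO_{loc}(\Omega)$. Let
$\Omega^{\prime}\Subset\Omega$ and $2\leq p<\infty$. Every weak solution
$u\in HW^{1,2}(\Omega)$ of (\ref{system}) with $\F\in L^{p}(\Omega)$ belongs to
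$HW^{1,p}(\Omega^{\prime})$, and
\[
\|u\|_{HW^{1,p}(\Omega^{\prime})}\leq c\bigl(\|\F\|_{L^{p}(\Omega)}
+\|u\|_{L^{2}(\Omega)}\bigr).
\]
The constant depends only on $\G,\mu,p,\Omega,\Omega^{\prime}$ and the local
$VMO$ moduli of the coefficients on $\Omega^{\prime}$.
\end{theorem}

We obtain it from a statement in which the oscillation only has to be small.

\begin{theorem}
\label{local}Assume (H) and let $2<p<\infty$. There is
$\delta=\delta(\G,\mu,p)>0$ with the following property. Let $E$ be a bounded
open set and $R>0$, with $E_{R}\subset\Omega$ and
$\eta_{E,a}(R)\leq\delta^{2}$. If $u\in HW^{1,2}(E_{R})$ is a weak solution of
(\ref{system}) in $E_{R}$ with $\F\in L^{p}(E_{R})$, then
\begin{align}
\|Xu\|_{L^{p}(E)} & \leq c\bigl(\|\F\|_{L^{p}(E_{R})}
+\|Xu\|_{L^{2}(E_{R})}\bigr),\label{loc1}\\
\|u\|_{L^{p}(E)} & \leq c\bigl(\|\F\|_{L^{p}(E_{R})}
+\|u\|_{HW^{1,2}(E_{R})}\bigr), \label{loc2}
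\end{align}
where $c=c(\G,\mu,p,R,|E_{R}|)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{local}]
The case $p=2$ is Lemma \ref{cacc}. For $p>2$, let $E=\Omega^{\prime}$ and fix
$R_{0}$ and $U$ with $E_{R_{0}}\Subset U\Subset\Omega$. The modulus
$\eta_{E,a}$ is at most the sum of the moduli of the entries of $a$, so these
determine an $R\leq R_{0}$ with $\eta_{E,a}(R)\leq\delta^{2}$. Apply
(\ref{loc1}) and (\ref{loc2}). Then bound $\|Xu\|_{L^{2}(E_{R})}$ by Lemma
\ref{cacc} on $E_{R_{0}}\Subset U$, and use
$\|\F\|_{L^{2}(U)}\leq c\|\F\|_{L^{p}(\Omega)}$.
\end{proof}

\begin{remark}
\rm Taking $E=B_{R}(\overline{x})$, and $8R$ in place of $R$, in (\ref{loc1})
gives the local estimate \cite[Theorem 2.13]{ZBN} as well.
\end{remark}

\noindent\textbf{Dependence of constants.} In Sections 3 and 4, $c$ depends only
on $\G$, $\mu$ and the integer $m$ introduced below. In particular it never
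depends on $\eps$.

\section{Approximation by averages of left translates\label{sec approx}}

For $0<\eps\leq1$ let $H=B_{\gamma\eps^{s}}$, so that $|H|=c\,\eps^{sQ}$, and
define
\[
Sg(x)=\frac{1}{|H|}\int_{H}g(hx)\,dh.
\]
By (\ref{conj}), $hB_{r}\subset B_{r+\eps}$ for $h\in H$ and $r\leq2$. Hence
$Sg$ is defined in $B_{r}$ when $g$ is defined in $B_{r+\eps}$.

\begin{lemma}
\label{S}Let $0<r\leq2$.

(i) $\|Sg\|_{L^{t}(B_{r})}\leq\|g\|_{L^{t}(B_{r+\eps})}$ for $t=2,\infty$, and
\[
\|Sg\|_{L^{\infty}(B_{r})}\leq c\,\eps^{-sQ}\|g\|_{L^{1}(B_{r+\eps})}.
\]

(ii) If $w\in HW^{1,2}(B_{r+\eps})$, then $XSw=SXw$ in $B_{r}$. If
$Z\in L^{2}(B_{r+\eps})$ is divergence free, then $SZ$ is divergence free in
$B_{r}$.

(iii) If $w\in HW^{1,2}(B_{r+3\eps})$, then
$\|w-Sw\|_{L^{2}(B_{r})}\leq c\,\eps\|Xw\|_{L^{2}(B_{r+3\eps})}$.
\end{lemma}

\begin{proof}
The first bound in (i) is Minkowski's inequality. The second holds because
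$Sg(x)=|H|^{-1}\int_{Hx}g$ and $Hx\subset B_{r+\eps}$. Since the $X_{i}$ and the
measure are left invariant, both statements in (ii) are true for each
translation $g\mapsto g(h\,\cdot)$, hence for the average $S$.

For (iii), let $h\in H$ and $x\in B_{r}$. By (\ref{conj}),
$B_{\eps}(x)\subset B_{2\eps}(hx)\cap B_{2\eps}(x)$. Averaging
$|w(hx)-w(y)|+|w(y)-w(x)|$ over $y\in B_{\eps}(x)$, we get
\[
|w(hx)-w(x)|\leq2^{Q}\bigl(\omega_{2\eps}w(hx)+\omega_{2\eps}w(x)\bigr).
\]
Thus $\|w(h\,\cdot)-w\|_{L^{2}(B_{r})}\leq2^{Q+1}
\|\omega_{2\eps}w\|_{L^{2}(B_{r+\eps})}$. Apply Lemma \ref{osc} and average
over $h$.
\end{proof}

\begin{theorem}
\label{approx}Assume (H). Let $m\geq1$ be an integer and $0<\eps\leq1/(6m)$. Let
$B$ be a ball with $2B\subset\Omega$ and
\begin{equation}
\bigl(|a-a_{2B}|^{2}\bigr)_{2B}\leq\eps^{2(m+sQ)}. \label{small}
\end{equation}
If $u\in HW^{1,2}(2B)$ is a weak solution of (\ref{system}) with
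$\F\in L^{2}(2B)$, then there is $v\in HW^{1,2}(B)$ such that
\begin{align}
\|Xv\|_{L^{\infty}(B)}^{2} & \leq c\,\eps^{-2sQ}\bigl(|Xu|^{2}\bigr)_{2B},
\label{good}\\
\bigl(|Xu-Xv|^{2}\bigr)_{B} & \leq c\,\eps^{2m}\bigl(|Xu|^{2}\bigr)_{2B}
+c\bigl(|\F|^{2}\bigr)_{2B}. \label{bad}
\end{align}
\end{theorem}

\begin{proof}
If $B=B_{r}(x_{0})$, replace $u(x)$, $a(x)$, $\F(x)$ by
$r^{-1}u(x_{0}D(r)x)$, $a(x_{0}D(r)x)$, $\F(x_{0}D(r)x)$. This preserves the
system, the constant $\mu$ and all the averages in the statement. So we may
assume $B=B_{1}$. We write $\|\cdot\|$ for the norm of $L^{2}(B_{2})$.

For $0\leq k\leq m$ put
\[
T=I-S,\qquad P_{k}=I-T^{k}=\sum_{j=1}^{k}(-1)^{j+1}\binom{k}{j}S^{j},\qquad
u_{k}=T^{k}u.
\]
The operators $T^{k}$ and $P_{k}$ take functions on $B_{2}$ to functions on
$U_{k}=B_{2-k\eps}$. Each term of $P_{k}$ contains a factor $S$, so Lemma
\ref{S}(i) gives
\begin{equation}
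\|T^{k}g\|_{L^{2}(U_{k})}\leq2^{k}\|g\|,\qquad
\|P_{k}g\|_{L^{\infty}(U_{k})}\leq c\,\eps^{-sQ}\|g\|_{L^{1}(B_{2})}.
\label{Pk}
\end{equation}
We take $v=P_{m}u=u-u_{m}$. Since $Xv=P_{m}Xu$, (\ref{good}) follows from
(\ref{Pk}). It remains to estimate $Xu_{m}$.

By Lemma \ref{S}(ii), $T^{k}(aXu-\F)$ is divergence free in $U_{k}$ and
$Xu_{k}=T^{k}Xu$. So $u_{k}$ is a weak solution in $U_{k}$ of the system with
the same coefficients $a$ and with datum
\[
\F_{k}=T^{k}\F+aT^{k}Xu-T^{k}(aXu)=T^{k}\F+P_{k}(bXu)-bP_{k}Xu,
\]
where $b=a-a_{B_{2}}$. In the last equality we used that a constant tensor
commutes with $P_{k}$. By (\ref{Pk}) and the Cauchy--Schwarz inequality, each of
the last two terms has $L^{2}(U_{k})$ norm at most
$c\,\eps^{-sQ}\|b\|\,\|Xu\|$. By (\ref{small}), $\|b\|\leq c\,\eps^{m+sQ}$.
Hence
\begin{equation}
\|\F_{k}\|_{L^{2}(U_{k})}\leq cA,\qquad\text{where }A=\|\F\|+\eps^{m}\|Xu\|.
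\label{Fk}
\end{equation}

Let $r_{k}=2-k/m$ and $\rho_{k}=r_{k}+1/(2m)$. Since $\eps\leq1/(6m)$, for
$1\leq k\leq m$ we have $B_{\rho_{k}}\subset U_{k}$ and
$\rho_{k}+3\eps\leq r_{k-1}$. Apply Lemma \ref{cacc} to $u_{k}$ on
$B_{r_{k}}\Subset B_{\rho_{k}}$; these balls do not depend on $\eps$. Then apply
Lemma \ref{S}(iii) to $u_{k}=u_{k-1}-Su_{k-1}$. With (\ref{Fk}), this gives
\[
\|Xu_{k}\|_{L^{2}(B_{r_{k}})}\leq c\|u_{k}\|_{L^{2}(B_{\rho_{k}})}+cA
\leq c\,\eps\|Xu_{k-1}\|_{L^{2}(B_{r_{k-1}})}+cA.
\]
Since $r_{0}=2$ and $r_{m}=1$, these $m$ inequalities together yield
\[
\|Xu_{m}\|_{L^{2}(B_{1})}\leq c\,\eps^{m}\|Xu\|+cA,
\]
and (\ref{bad}) follows.
\end{proof}

\section{Estimates on the maximal function of $|Xu|^{2}$\label{sec maximal}}

From now on $E$ and $R$ are fixed, with $E_{R}\subset\Omega$, and $\B=\B(E,R)$.

\begin{definition}
For $0\leq f\in L^{1}(E_{R})$ and $x\in E_{R}$, let
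\[
\M f(x)=\sup\{f_{B}:\ x\in B\in\B\}.
\]
\end{definition}

Thus $\{\M f>\lambda\}$ is the union of the balls $B\in\B$ with
$f_{B}>\lambda$. Also, $\M f$ is dominated by the uncentered Hardy--Littlewood
maximal function of $f\chi_{E_{R}}$. The following facts hold in every doubling
metric measure space; see \cite[Chaps.~1 and 2]{He}.

\begin{lemma}
\label{classical}(i) Any family of balls with bounded radii contains an at most
countable disjoint subfamily $\{B^{i}\}$ such that the balls $5B^{i}$ cover the
union of the family.

(ii) $|\{\M f>\lambda\}|\leq c(\G)\lambda^{-1}\|f\|_{L^{1}(E_{R})}$ for
$\lambda>0$, and $\|\M f\|_{L^{t}(E_{R})}\leq c(\G,t)\|f\|_{L^{t}(E_{R})}$ for
$1<t<\infty$.

(iii) If $f$ is locally integrable, then $f_{B_{r}(x)}\rightarrow f(x)$ as
$r\rightarrow0$ for a.e.\ $x$. In particular $f\leq\M f$ a.e.\ in $E$ when
$0\leq f\in L^{1}(E_{R})$.
\end{lemma}

\begin{theorem}
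\label{levels}Assume (H). Let $m\geq1$ be an integer, $0<\eps\leq1/(6m)$ and
$\eta_{E,a}(R)\leq\eps^{2(m+sQ)}$. Let $u\in HW^{1,2}(E_{R})$ be a weak solution
of (\ref{system}) with $\F\in L^{2}(E_{R})$, and put
\[
f=|Xu|^{2},\qquad g=f+\eps^{-2m}|\F|^{2},\qquad
\lambda_{0}=\frac{1}{|B_{R/10}|}\int_{E_{R}}g.
\]
There is $c_{0}=c_{0}(\G,\mu,m)\geq1$ such that, with $K=c_{0}\eps^{-2sQ}$,
\[
|\{\M f>2K\lambda\}|\leq c\,\eps^{2m}|\{\M g>\lambda\}|\qquad\text{for all }
\lambda>\lambda_{0}.
\]
\end{theorem}

\begin{proof}
Let $V=\{\M g>\lambda\}$. If $B\in\B$ and $g_{B}>\lambda$, then $B$ has radius
less than $R/10$ because $\lambda>\lambda_{0}$, and so $10B\in\B$. If also
$g_{10B}>\lambda$, replace $B$ by $10B$ and repeat. The process stops, since the
radii cannot exceed $R$. Hence $V$ is the union of the balls $B$ such that
\begin{equation}
10B\in\B\quad\text{and}\quad g_{B}>\lambda\geq g_{10B}. \label{stop}
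\end{equation}
By Lemma \ref{classical}(i) there are disjoint balls $B^{i}\subset V$ satisfying
(\ref{stop}) with $V\subset\bigcup_{i}5B^{i}$.

Apply Theorem \ref{approx} to the ball $5B^{i}$. By (\ref{stop}), the averages
of $|Xu|^{2}$ and $|\F|^{2}$ over $10B^{i}$ are at most $\lambda$ and
$\eps^{2m}\lambda$ respectively. So, if $c_{0}$ is large enough, we obtain
$v_{i}$ with
\[
2|Xv_{i}|^{2}\leq K\lambda\quad\text{a.e.\ in }5B^{i},\qquad
\int_{5B^{i}}|Xu-Xv_{i}|^{2}\leq c\,\eps^{2m}\lambda|B^{i}|.
\]
Let $\psi=(f-K\lambda)_{+}\chi_{V}$. Since
$f\leq2|Xv_{i}|^{2}+2|Xu-Xv_{i}|^{2}$, we have $\psi\leq2|Xu-Xv_{i}|^{2}$ a.e.\
in $5B^{i}$. Summing over $i$,
\begin{equation}
\int_{E_{R}}\psi\leq c\,\eps^{2m}\lambda\sum_{i}|B^{i}|
\leq c\,\eps^{2m}\lambda|V|. \label{psi}
\end{equation}

Now let $B\in\B$ satisfy $f_{B}>2K\lambda$. As $K\geq1$, we have
$g_{B}>\lambda$. Hence $B\subset V$, and
$\psi_{B}\geq f_{B}-K\lambda>\lambda$. This shows that
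$\{\M f>2K\lambda\}\subset\{\M\psi>\lambda\}$. The weak type inequality in Lemma
\ref{classical}(ii) and (\ref{psi}) finish the proof.
\end{proof}

\section{$L^{p}$ estimates on $Xu$ and $u$\label{sec Lp}}

\begin{proof}[Proof of Theorem \ref{local}]
Let $t=p/2>1$, and let $m$ be the least integer with $2m>sQp$. We shall choose
$\eps\leq1/(6m)$ in terms of $\G,\mu,p$ only, and we set $\delta=\eps^{m+sQ}$.
Then Theorem \ref{levels} applies, and we keep its notation. For $\Lambda>0$ let
\[
J(\Lambda)=\int_{E_{R}}\min(\M f,\Lambda)^{t}\,dx<\infty.
\]
Using the trivial bound $|E_{R}|$ for $\lambda\leq\lambda_{0}$ and Theorem
\ref{levels} for $\lambda>\lambda_{0}$, we find
\begin{align*}
J(\Lambda)\leq J(2K\Lambda) & =(2K)^{t}\int_{0}^{\Lambda}t\lambda^{t-1}
|\{\M f>2K\lambda\}|\,d\lambda\\
& \leq(2K\lambda_{0})^{t}|E_{R}|+c\,(2K)^{t}\eps^{2m}
\int_{E_{R}}\min(\M g,\Lambda)^{t}\,dx.
\end{align*}
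Now $K^{t}=c_{0}^{t}\eps^{-sQp}$ and
$\min(\M g,\Lambda)\leq\min(\M f,\Lambda)+\eps^{-2m}\M(|\F|^{2})$. By Lemma
\ref{classical}(ii), therefore,
\[
J(\Lambda)\leq(2K\lambda_{0})^{t}|E_{R}|+c_{1}\eps^{2m-sQp}
\Bigl(J(\Lambda)+\eps^{-mp}\|\F\|_{L^{p}(E_{R})}^{p}\Bigr),
\]
with $c_{1}=c_{1}(\G,\mu,p)$. Since $2m>sQp$, we can fix $\eps$ so that
$c_{1}\eps^{2m-sQp}\leq1/2$. Absorb $J(\Lambda)$ into the left side and let
$\Lambda\rightarrow\infty$. By the definition of $\lambda_{0}$ and H\"{o}lder's
inequality,
\begin{equation}
\bigl\|\M(|Xu|^{2})^{1/2}\bigr\|_{L^{p}(E_{R})}\leq c\bigl(\|\F\|_{L^{p}(E_{R})}
+\|Xu\|_{L^{2}(E_{R})}\bigr), \label{maximal}
\end{equation}
where $c=c(\G,\mu,p,R,|E_{R}|)$. By Lemma \ref{classical}(iii), this proves
(\ref{loc1}).

To estimate $u$, let $x\in E$ and $r\leq R/3$. For $y\in B_{r}(x)$ we have
$B_{r}(x)\subset B_{2r}(y)$, and so
$|u(y)-u_{B_{r}(x)}|\leq2^{Q}\omega_{2r}u(y)$. Averaging over
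$y\in B_{r/2}(x)$ and using Lemma \ref{osc},
\[
|u_{B_{r/2}(x)}-u_{B_{r}(x)}|\leq c\,r\bigl(|Xu|^{2}\bigr)_{B_{3r}(x)}^{1/2}
\leq c\,r\,\M(|Xu|^{2})(x)^{1/2}.
\]
Sum this over $r=2^{-j}R/3$, $j\geq0$. By Lemma \ref{classical}(iii), for a.e.\
$x\in E$,
\[
|u(x)|\leq|B_{R/3}|^{-1/2}\|u\|_{L^{2}(E_{R})}+cR\,\M(|Xu|^{2})(x)^{1/2}.
\]
Together with (\ref{maximal}), this proves (\ref{loc2}).
\end{proof}

\end{document}
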